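\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Catalecticant minors and flips of secant varieties}
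\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martinez used Bridgeland wall-crossing to flip the secant varieties of a Veronese surface one after another. We construct these flips directly. The $i$-th model is the normalized image of the ambient projective space under the minors of sizes $i+1$ and $i+2$ of the middle catalecticant matrix, and the exceptional loci are identified by a dimension count.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bertram \cite{Ber} blew up the successive secant varieties of a curve in order to resolve a map to the moduli space of rank two bundles, and Thaddeus \cite{T1} showed that they can be flipped in turn. Thaddeus later did the same for the rank loci of a generic matrix \cite{T2}. Vermeire \cite{V1,V2} constructed the first two flips for varieties of any dimension, under hypotheses on their syzygies and those of their secant varieties.

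For Veronese surfaces, a long sequence of flips was obtained by Martinez \cite{Mar}. His proof takes place inside moduli spaces of Bridgeland semistable objects. It uses the correspondence between wall-crossing and the Minimal Model Program (MMP) from \cite{BMW}, a duality theorem for these moduli spaces, a classification of walls, and computations of normal bundles through Ext groups. We prove his theorem without derived categories or Bridgeland stability.

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{Let $d\geq 6$ and let $X=\nu_{d-3}(\PP^2)\subset\PP^N$ be the Veronese surface. Put $k=(d-1)/2$ for $d$ odd and $k=\max\{1,(d-6)/2\}$ for $d$ even. There is a sequence of flips
\[
\xymatrix@C=1.2em@R=1.6em{
\bl_X\PP^N\ar[d]\ar[dr]\ar@{-->}[rr]^-{f_1}&&M_1\ar[dl]\ar[dr]\ar@{-->}[rr]^{f_2}&&\ \cdots\ \ar[dl]\ar[dr]\ar@{-->}[rr]^{f_k}&&M_k\ar[dl]\\
N_1\supset\PP^N&M_1'&&M_2'&&M_k'&}
\]
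in which the exceptional locus of $f_i$ is the strict transform of $\Sec^iX$. Here $N_1$ is the first birational model in the MMP of $N(d,0)$ for $d$ odd, and of $N(d,d/2)$ for $d$ even.}
\medskip

For $d$ odd this is the value of $k$ stated in \cite{Mar}. For $d$ even it is at least the value $\lfloor(d-2)/4\rfloor$ stated there, and it is larger once $d\geq12$. The statement in \cite{Mar} also allows $d=5$. That case is false as printed, since $\Sec^1X$ is then a divisor; Remark \ref{five} gives what is true instead.

The flips are built from one block factorization of a matrix. It shows that the locus to be understood is a divisor in a certain graph, so upper bounds on dimensions are enough to prove both that the contractions are small and that their exceptional loci are the secant varieties. The bounds come from Green's hyperplane restriction theorem and the Hilbert function of a symmetric square. Moduli of sheaves appear only in Section \ref{sheaves}, which is independent of the others and proves that $\PP^N\subset N_1$. We neither use nor recover the duality theorem of \cite{Mar} or the embeddings of the $M_i$ in Bridgeland moduli spaces.

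Several of the ideas have earlier sources. Taking the models to be graphs of two consecutive linear systems is due to Vermeire \cite[\S4]{V2}. Section \ref{graphs} is a coordinate form of the picture in \cite{T2}, restricted to catalecticants; see \cite{BCH} for the relation of ternary quartics to complete quadrics and \cite{Bro} for block reductions of Hankel matrices. Recovering a finite scheme from an ideal with symmetric Hilbert function is the method of \cite{IK} and \cite{BB}, which we apply to limits of forms. Quadrics compatible with the multiplication on a finite scheme are studied in \cite{Jel}, and \cite{BU} relates Gorenstein rings and secant varieties to stability conditions. Section \ref{sheaves} uses the functor of \cite{ACK} at a small twist. The locus it contracts is the one found by wall-crossing in \cite{Mar}; see also \cite{Woo}.

\medskip
\textbf{Notation.} We work over $\C$, and $\PP(V)$ is the space of lines in $V$.
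\begin{itemize}
\item $S=\C[x,y,z]$, $n=d-3$, $m=\lfloor n/2\rfloor$ and $\PP^N=\PP(S_n^*)$. The points of $X$ are the evaluations $\ev_p$, and $\Sec^iX$ is the closure of the union of the spans of $i+1$ of them.
\item $S$ acts on functionals by $(f\lambda)(g)=\lambda(fg)$. We write $S^\vee$ for the graded module with $S^\vee_j=S_{n-j}^*$, and $J^\perp\subset S^\vee$ for the orthogonal of a graded ideal $J$.
\item $N(d,\chi)$ is the moduli space of semistable sheaves on $\PP^2$ with Hilbert polynomial $dt+\chi$.
\item A \emph{flip} is a diagram $M\to M'\leftarrow M^+$ of small contractions of normal projective varieties, of relative Picard number one, such that some divisor is relatively ample on $M$ and relatively antiample on $M^+$. As in \cite{T1,V1,Mar}, no sign is imposed on the canonical class.
\end{itemize}

\section{Preliminaries}

Suppose that $\mu$ is a nonzero functional on forms of some positive degree and that the functionals $\ell\mu$, for $\ell$ linear, are all proportional. Then $\mu$ is killed by the linear forms vanishing at some point $p$, so it is a multiple of $\ev_p$. We use this observation twice.

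\begin{lemma}\label{green}
Let $V\subset S_j$ have codimension $c\leq2j$, where $j\geq 1$, and let $z$ be a general linear form.
\begin{enumerate}
\item[(a)] $V+zS_{j-1}$ has codimension at most one in $S_j$, and equals $S_j$ if $c\leq j$.
\item[(b)] The cokernel of $z\colon S_j/V\to S_{j+1}/S_1V$ has dimension at most one. It is zero if the forms in $V$ have no common factor.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the case $c\leq 2j$ of Green's hyperplane restriction theorem \cite[Theorem 1]{Gre}. If $\mu$ is a nonzero functional on the cokernel in (b), then every $\ell\mu$ kills $V+zS_{j-1}$. By (a) and the observation above, $\mu$ is a multiple of $\ev_p$ and $V+zS_{j-1}=\ker\ev_p$. This determines $p$, which is a base point of $V$ on the general line $z=0$.
\end{proof}

\begin{definition}
An invariant pairing on a graded $S$-module $G$ is a linear form on $(\Sym^2_SG)_n$. In other words, it is a family of bilinear maps $b\colon G_j\times G_{n-j}\to\C$ such that $b(e,e')=b(e',e)$ and $b(\ell e,e')=b(e,\ell e')$ for $\ell\in S_1$.
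\end{definition}

An invariant pairing on the truncation $G_{\geq n-m-1}$ involves only the degrees from $n-m-1$ to $m+1$. We call these two or three degrees the \emph{middle degrees}.

\begin{lemma}\label{sym}
Let $n\geq2$ and $r\geq0$.
\begin{enumerate}
\item[(a)] Let $G$ be a graded module with Hilbert polynomial $\binom{j+2}2-r$ and a free resolution $0\to F_1\to F_0\to G\to0$, with $F_i$ generated in degrees $\leq m+i$. Suppose that the localization of $G$ at each prime of height one can be presented with at most one relation. Then the invariant pairings on $G_{\geq n-m-1}$ form a space of dimension $\binom{n+2}2-3r$.
\item[(b)] If $Z\subset\PP^2$ has length $r$ and $\omega_Z=\operatorname{Hom}_\C(\cO_Z,\C)$, then $\Sym^2_{\cO_Z}\omega_Z$ has length $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetric square of a two-term complex $F_1\to F_0$ is the standard complex \cite{Wey}
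\begin{equation}\label{square}
0\to\textstyle\bigwedge^2F_1\to F_1\otimes F_0\to\Sym^2F_0 .
\end{equation}
Its cokernel is the symmetric square of the original cokernel, and its homology does not change when we remove a contractible summand from $F_1\to F_0$. By the acyclicity criterion \cite{BE}, a free complex of length two is a resolution if it is one at all primes of height at most one. If $F_0-F_1$ has Chern character $\alpha$ on $\PP^2$, then \eqref{square} has Chern character $(\alpha^2+\psi\alpha)/2$, where $\psi$ multiplies the part of degree $i$ by $2^i$.

(a) At a prime of height at most one we may assume that $\rk F_1\leq1$. Then $\bigwedge^2F_1=0$, and $F_1\otimes F_0\to\Sym^2F_0$ is injective because $\Sym F_0$ is a domain. So \eqref{square} resolves $\Sym^2G$. Here $\alpha=1-r[\mathrm{pt}]$, so $(\alpha^2+\psi\alpha)/2=1-3r[\mathrm{pt}]$. All terms of \eqref{square} are generated in degrees $\leq2m+2\leq n+2$, and $\dim S_j=(j+1)(j+2)/2$ for $j\geq-2$. Hence $\dim(\Sym^2G)_n$ is the value $\binom{n+2}2-3r$ of the Hilbert polynomial.

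Put $G'=G_{\geq n-m-1}$. Both $G$ and $G'$ are $m$-regular, so they have generators and relations in degrees $\leq m+1$. Since $G/G'$ lives in degrees $\leq n-m-2$, the modules $\Tor_i(G,G/G')$ and $\Tor_i(G',G/G')$ vanish in degree $n$ for $i=0,1$. Therefore $(G'\otimes_SG')_n=(G\otimes_SG)_n$, and the same holds for symmetric squares.

(b) Take a free resolution $F_1\to F_0$ of $I_Z$. The dual complex $F_0^*\to F_1^*$ has cokernel sheaf $\omega_Z$. Away from $Z$ the map is surjective with kernel of rank one, so its symmetric square is exact there. This symmetric square therefore resolves $\Sym^2\omega_Z$. Now $\alpha=-1+r[\mathrm{pt}]$ and $(\alpha^2+\psi\alpha)/2=r[\mathrm{pt}]$.
\end{proof}

\section{Graphs of Minors}\label{graphs}

In Sections \ref{graphs}--\ref{estimates} we fix $d\geq6$ and $2\leq r\leq k+1$. If $n$ is even, then $r\leq m+2\leq 2m$. If $n$ is odd, then $r\leq m$ or $(n,r)=(3,2)$. In all cases
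\[
r<\dim S_m\qquad\text{and}\qquad N\geq3r+2 .
\]

For $\phi\in S_n^*$, the \emph{catalecticant} $C_\phi$ is the matrix of the pairing $(f,g)\mapsto\phi(fg)$ on $S_m\times S_{n-m}$. For a sum of $j\leq\dim S_m$ general evaluations it has rank $j$. Let $\Gamma_{j_1,\dots,j_s}$ be the closure of the image of $\PP^N$ under the rational map
\[
\phi\longmapsto\big([\textstyle\bigwedge^{j_1}C_\phi],\dots,[\bigwedge^{j_s}C_\phi]\big).
\]

\begin{lemma}\label{blowup}
$\Gamma_{1,2}=\bl_X\PP^N$.
\end{lemma}

\begin{proof}
The linear map $\phi\mapsto C_\phi$ is injective, so $\Gamma_{1,2}$ is the blow-up of the ideal of $2\times2$ minors. These minors vanish on $X$. Since $n$-th powers span $S_n$, it is enough to work on the chart $\phi(z^n)=1$. Set $z=1$. The minors include $\phi(fg)-\phi(f)\phi(g)$ for $\deg f\leq m$ and $\deg g\leq n-m$. By induction on $i+j$ their ideal contains the functions $\phi(x^iy^j)-\phi(x)^i\phi(y)^j$, which generate the ideal of $X$.
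\end{proof}

The variety $\Gamma_r$ is covered by affine charts, one for each nonzero $r\times r$ minor $\delta$. The coordinate ring $R$ of the chart is generated by the $r\times r$ minors divided by $\delta$. Move $\delta$ to the upper left corner and factor
\begin{equation}\label{factor}
C_\phi=\begin{pmatrix}1&0\\q'&1\end{pmatrix}
\begin{pmatrix}u^{-1}&0\\0&w\end{pmatrix}
\begin{pmatrix}1&q\\0&1\end{pmatrix}.
\end{equation}
Thus $u$ is the inverse of the corner block and $w$ is its Schur complement. The entries of $q,q',u,w$ are rational functions of $\phi$ of degrees $0,0,-1,1$. Let $\Sigma\subset\Gamma_r$ be the locus where the matrix $[\bigwedge^rC]$ has rank one, and let $\Delta$ be its preimage in $\Gamma_{r-1,r,r+1}$. Both are nonempty proper closed subsets.

\begin{proposition}\label{chart}
The entries of $q$, $q'$ and $u\otimes w$ generate $R$, and on the chart $\Sigma$ is the zero set of $u\otimes w$. Over the chart, $\Gamma_{r-1,r}$, $\Gamma_{r,r+1}$ and $\Gamma_{r-1,r,r+1}$ are the closures of the graphs of $[u]$, $[w]$ and $([u],[w])$. Consequently:
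\begin{enumerate}
\item[(a)] all three project isomorphically to $\Gamma_r$ over the complement of $\Sigma$;
\item[(b)] $\Delta$ is locally the zero set of one function;
\item[(c)] $\Omega_r=\{[\phi]\in\PP^N:\rk C_\phi\geq r\}$ embeds as an open subset of $\Gamma_{r-1,r}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Cramer's rule the entries of $q$ and $q'$ lie in $R$. So the minors of size $j$ of $C_\phi$ generate the same $R$-module as those of the middle factor in \eqref{factor}. By Jacobi's formula for the minors of an inverse, the latter are zero or
\[
\pm\,\delta\cdot(\text{a minor of $u$ of size $s$})\cdot(\text{a minor of $w$ of size $s+j-r$}).
\]
The case $j=r$ gives the statements about $R$ and $\Sigma$. The cases $j=r-1$ and $j=r+1$ then show that these two modules are generated by the entries of $\delta u$ and of $\delta w$. This identifies the graphs.

Where $u\otimes w\neq0$, both $[u]$ and $[w]$ are morphisms, which gives (a). Where the homogeneous coordinates $u_\alpha$ and $w_\beta$ are nonzero, every entry of $u\otimes w$ is a regular multiple of $u_\alpha w_\beta$, which gives (b). Part (c) follows by induction from Lemma \ref{blowup} and (a), since $\Omega_{r+1}\subset\Omega_r$ maps to the complement of $\Sigma$.
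\end{proof}

A point of $\Sigma$ in the chart is determined by $q$ and $q'$. Equivalently, it is determined by the subspaces $K\subset S_m$ and $K'\subset S_{n-m}$ of codimension $r$ spanned by the rows of $(-q'\ \ 1)$ and the columns of $\binom{-q}{1}$. We therefore write a point of $\Delta$ as
\[
(K,K',[u],[w]),\qquad u\colon K^\perp\times K'^\perp\to\C,\qquad w\colon K\times K'\to\C .
\]

\section{Apolarity in the Limit}

So far $C_\phi$ could have been almost any matrix of linear forms. The next statement records what it means to be a limit of catalecticants.

\begin{proposition}\label{apolar}
For each $(K,K',[u],[w])\in\Delta$ there are graded ideals $I,J\subset S$ such that:
\begin{enumerate}
\item[(a)] $I_m=J_m=K$ and $I_{n-m}=J_{n-m}=K'$;
\item[(b)] $\codim I_j=\codim I_{n-j}$ and $\codim J_j=\codim J_{n-j}$ for all $j$;
\item[(c)] $w$ extends to an invariant pairing on $I$, and $u$ extends to one on $J^\perp$.
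\end{enumerate}
\end{proposition}

\begin{proof}
Approach the point along an arc $\phi_t\in S_n^*\otimes\C((t))$. Let $\Lambda\subset S\oplus S^\vee$ be the limit of the graphs of the maps $f\mapsto f\phi_t$, taken in a Grassmannian in each degree. It is a graded submodule with $\dim\Lambda_j=\dim S_j$. The subspaces $\Lambda_j$ and $\Lambda_{n-j}$ are each other's orthogonals for the perfect pairing
\[
\big((f,\xi),(g,\eta)\big)\longmapsto\xi(g)-\eta(f),
\]
because this holds for the graphs.

Let $I$ be the projection of $\Lambda$ to $S$ and let $J=\Lambda\cap S$. By orthogonality, $\Lambda\cap S^\vee=I^\perp$ and the projection of $\Lambda$ to $S^\vee$ is $J^\perp$. Counting dimensions gives (b). The expression $\xi(g)=\eta(f)$ is an invariant pairing on $\Lambda$. It vanishes when $f=0$ and when $\xi=0$, so it descends both to $I$ and to $J^\perp$.

We are free to multiply $\phi_t$ by a scalar in $\C((t))$, and we use different scalars for $I$ and for $J$. The outer factors in \eqref{factor} converge. In the bases that they define, the graph in degree $m$ consists of the vectors
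\[
\big((au_t,\,c),\ (a,\,cw_t)\big),
\]
where $a$ and $c$ are arbitrary row vectors. The graph in degree $n-m$ is given by the transposed formula. We know that $u_t\otimes w_t\to0$. If we scale so that $w_t\to w$, then $u_t\to0$, and $I$ satisfies (a) and (c). If we scale so that $u_t\to u$, then $w_t\to0$, and $J$ does.
\end{proof}

Suppose for the rest of this section that $n=2m$. Then $K=K'$, and $u$ and $w$ are symmetric. Put
\[
K^-=\{f\in S_{m-1}:S_1f\subset K\},\qquad K^+=S_1K,\qquad h^\pm=\codim K^\pm .
\]
Since $I_{m-1}\subset K^-$ and $K^+\subset I_{m+1}$, we have
\begin{equation}\label{squeeze}
h^-\leq\codim I_{m-1}=\codim I_{m+1}\leq h^+,
\end{equation}
and likewise for $J$. The \emph{defect} of $w$ is the family of skew forms on $K^-$ given by
\[
\beta_{\ell\ell'}(e,e')=w(\ell e,\ell'e')-w(\ell'e,\ell e'),\qquad \ell,\ell'\in S_1 .
\]
The same formula defines the defect of $u$, on $(K^+)^\perp$.

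\begin{lemma}\label{defect}
Let $\beta$ be the defect of $u$ or of $w$. If $h^+-h^-\leq1$, then $\beta=0$. If $h^+-h^-=2$, there is a basis $x,y,z$ of $S_1$ such that $\beta_{yz}=\beta_{zx}=0$ and $\beta_{xy}$ has rank at most two. Moreover $\beta_{xy}(ze,\cdot)=0$ whenever $S_1e$ lies in the domain of $\beta$.
\end{lemma}

\begin{proof}
Let $b$ be the invariant pairing extending $w$. For $e\in I_{m-1}$ and $e'\in K^-$, the value $w(\ell e,\ell'e')=b(e,\ell\ell'e')$ is symmetric in $\ell,\ell'$. So the defect of $w$ descends to $K^-/I_{m-1}$. In the same way, the defect of $u$ descends to $(K^+)^\perp/(J_{m+1})^\perp$. By \eqref{squeeze} both quotients have dimension at most $h^+-h^-$.

A space of dimension at most one has no nonzero skew form, and a plane has only one up to scale. In the second case $\beta$ is given by a linear form on $\bigwedge^2S_1$, which vanishes on $z\wedge S_1$ for some $z\neq0$. The last assertion follows from the identity
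\[
\beta_{xy}(ze,e')+\beta_{yz}(xe,e')+\beta_{zx}(ye,e')=0,
\]
whose six terms cancel in pairs.
\end{proof}

\section{Dimension Estimates}\label{estimates}

\subsection{Finite base locus}

\begin{proposition}\label{finite}
Let $(K,K',[u],[w])\in\Delta$. If $n$ is even, assume that the forms in $K$ have no common factor. Then the base scheme $Z$ of $K'$ has length $r$, and $K=(I_Z)_m$, $K'=(I_Z)_{n-m}$. The forms $u$ and $w$ lie in vector spaces that depend only on $Z$, of dimensions at most $r$ and $N+1-3r$. If $Z$ consists of distinct points $p_1,\dots,p_r$, then $u$ is diagonal in the bases $\ev_{p_1},\dots,\ev_{p_r}$.
\end{proposition}

\begin{proof}
Assume first that $(n,r)$ is neither $(3,2)$ nor $(4,4)$. Let $Q=S/I$ and let $z$ be general. We claim that $z\colon Q_{m-1}\to Q_m$ is surjective, and that $z$ is bijective between consecutive middle degrees. For $n$ odd we have $r\leq m$, and this follows from Lemma \ref{green}(a) applied to $K$ and $K'$.

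For $n$ even, Lemma \ref{green}(b) gives $h^+\leq r$. Suppose that $h^-<r$. Then $h^-\leq2(m-1)$, and the same lemma applied to $K^-$ gives
\[
r\leq\codim S_1K^-\leq h^-+1\leq r .
\]
Equality forces $K=S_1K^-$ and forces $K^-$ to have a common factor, contrary to our assumption on $K$. By \eqref{squeeze} we conclude that $h^-=h^+=r$ and $I_{m\pm1}=K^\pm$. The map $z\colon Q_m\to Q_{m+1}$ is surjective by Lemma \ref{green}(b), hence bijective. If $f\in Q_{m-1}$ and $zf=0$, then $zS_1f=0$, so $S_1f=0$ and $f=0$. This proves the claim.

The operators $z^{-1}x$ and $z^{-1}y$ on $Q_m=zQ_{m-1}$ commute, since both products send $zf$ to $z^{-1}xyf$. They make $Q_m$ a module over $\C[x/z,y/z]$, in which $f/z^j$ sends $z^m$ to $z^{m-j}f$ for $f\in S_j$ and $j\leq m+1$. So $Q_m\cong\cO_Z$ for a scheme $Z$ of length $r$, and $I$ agrees with $I_Z$ in the middle degrees. As $S_{m-1}\to\cO_Z$ is surjective, $I_Z$ is $m$-regular. In particular $Z$ is the base scheme of $K'$. Lemma \ref{sym}(a) applies to $I_Z$ and gives the bound for $w$.

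If $(n,r)=(3,2)$, then $K$ is spanned by a linear form $L$, and $K'$ by $LS_1$ and one more conic. If $(n,r)=(4,4)$, then $K$ is spanned by two coprime conics, $h^-=3$ and $h^+=4$. In both cases $Z$ is a complete intersection of length $r$ with the required ideal. The space of all possible $w$ has dimension $4$ or $3$ respectively, which is $N+1-3r$.

In every case, setting $z=1$ identifies $(S/I_Z)_m$ and $(S/I_Z)_{m+1}$ with $\cO_Z$, so $u$ becomes a bilinear form on $\omega_Z$. For $n$ odd, Proposition \ref{apolar}(c) gives $u(\ell\xi,\eta)=u(\ell\eta,\xi)$ for $\xi,\eta\in K'^\perp$. For $n$ even, $u$ is symmetric, $K^+=(I_Z)_{m+1}$, and the defect of $u$ vanishes by Lemma \ref{defect}. Either way, $u$ is a symmetric form on $\omega_Z$ for which $x/z$ and $y/z$ are self-adjoint. It is therefore a linear form on $\Sym^2_{\cO_Z}\omega_Z$, and Lemma \ref{sym}(b) gives the bound. For reduced $Z$ such a form is diagonal.
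\end{proof}

\subsection{A fixed line}

The remaining case occurs only for $r>m$. It is needed only for the last two flips when $d$ is odd.

\begin{proposition}\label{line}
Let $n=2m$. The points of $\Delta$ for which the forms in $K$ have a common factor form a set of dimension at most $N-2$.
\end{proposition}

\begin{proof}
The multiples of a form of degree at least two have codimension at least $2m+1>r$ in $S_m$. So $K=LK_0$, where $L$ is linear and $K_0\subset S_{m-1}$ has codimension $s=r-m-1\in\{0,1\}$. Since $u$ and $w$ are taken up to scale, we must show that the triples $(K,u,w)$ depend on at most $N$ parameters. If we view $u$ as an element of $(S_m/K)^{\otimes2}$, its defect consists of its products with the equations $\ell\otimes\ell'-\ell'\otimes\ell$ of the diagonal in $\PP^2\times\PP^2$.

\smallskip
\emph{Case 1: $K_0=(I_Y)_{m-1}$, where $Y$ is empty or a point.} Such $K$ depend on $2+2s$ parameters. Put $G=LI_Y$. Then $K^\pm=G_{m\pm1}$ and $h^\pm=r\pm1$, so the second part of Lemma \ref{defect} applies. For each of $w$ and $u$ we bound the possible defects and the space of forms with zero defect. Recall that the skew forms of rank two on a space of dimension $c\geq2$ depend on $2c-3$ parameters.

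The defect of $w$ is given by a point $[z]\in\PP(S_1)$ and a skew form of rank at most two on $G_{m-1}/zG_{m-2}$. This space has dimension at most $m-1$, so there are at most $2m-3$ parameters. The forms with zero defect make up a space of dimension at most $\binom{2m}2-3s$. For $m=2$ this number is $\dim\Sym^2K^*$. For $m\geq3$ the ideal $G$ has no minimal generator or relation of degree $m+1$, so the Koszul complex
\[
\textstyle\bigwedge^2S_1\otimes G_{m-1}\to S_1\otimes G_m\to G_{m+1}\to0
\]
is exact. If $w$ has zero defect, the rule $b(e,\ell g)=w(\ell e,g)$ therefore extends it to an invariant pairing on $G_{\geq m-1}$. The bound follows from Lemma \ref{sym}(a) for $I_Y$, with $(n-2,s)$ in place of $(n,r)$.

The defect of $u$ is given by $[z]$ and a skew form of rank at most two on $(G_{m+1})^\perp/z(G_{m+2})^\perp$. This space is dual to $(G:z)_{m+1}/G_{m+1}$. Its dimension is $m+2$ if $[z]=[L]$, and at most one otherwise. So there are at most $2m+1$ parameters. To find the forms with zero defect, put $A=S/G$ and $A'=(L)/G\cong(S/I_Y)(-1)$. The module $(A\otimes_\C A)/(A'\otimes_\C A')$ is filtered by shifts of the bihomogeneous coordinate rings of $L\times L$ and, if $s=1$, of $L\times Y$ and $Y\times L$. None of these varieties lies in the diagonal. So a form $u$ with zero defect lies in $A'_m\otimes A'_m$, which has dimension $s$.

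The total number of parameters is at most
\[
(2+2s)+(2m-3)+\Big(\tbinom{2m}2-3s\Big)+(2m+1)+s=\tbinom{2m}2+4m=N .
\]

\emph{Case 2: $K_0=\ker\lambda$, where $\lambda\in S_{m-1}^*$ is not a multiple of an evaluation.} Here $r=m+2$. By the observation before Lemma \ref{green}, $\dim S_1\lambda\geq2$ and $S_1K_0=S_m$. Thus $h^+=m+2$. Also $K^-=L\Ann(\lambda)_{m-2}$, so $h^-=m+\dim S_1\lambda$. By \eqref{squeeze} we get $\dim S_1\lambda=2$ and $h^-=h^+$, and $I$ agrees with $L\Ann(\lambda)$ in the middle degrees. In particular $\lambda$ is killed by a linear form $z$. The choices of $[L]$, $[z]$ and $[\lambda]$ give at most $m+3$ parameters for $K$.

The defect of $u$ vanishes, so the image of $u$ in the domain $S/L\otimes_\C S/L$ is zero. Hence $u$ vanishes on a fixed hyperplane of $K^\perp$, which leaves $r$ parameters.

By Sylvester's theorem on binary forms \cite[Theorem 1.44]{IK}, $\Ann(\lambda)$ is a complete intersection $(z,f,g)$ with $\deg f+\deg g=m+1$. Both degrees are at least two, since $\dim S_1\lambda=2$. Let $G$ be the module with generators $e_0,e_1,e_2$ of degrees $2$, $\deg f+1$, $\deg g+1$ and the two relations $fe_0=ze_1$, $ge_0=ze_2$. The omitted Koszul relation has degree $m+2$, so $G$ agrees with $L\Ann(\lambda)$ in degrees $\leq m+1$. This module satisfies the hypotheses of Lemma \ref{sym}(a). Indeed, the degree bounds hold, and at a prime of height one some entry $z$, $f$ or $g$ of the presentation is a unit. The Hilbert polynomial is determined by $\rk G=1$, $c_1=0$ and its value $\dim G_m=\dim S_m-r$ at $m$. So $w$ depends on at most $N+1-3r$ parameters, and the total is at most
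\[
(m+3)+r+(N+1-3r)=N-m.\qedhere
\]
\end{proof}

\section{The First Flip for 1-Dimensional Plane Sheaves}\label{sheaves}

In this section $d\geq5$. Twisting identifies $N(d,0)$ for $d$ odd, and $N(d,d/2)$ for $d$ even, with $\cN=N(d,\binom d2)$. By Le Potier \cite{LP}, $\cN$ is an irreducible, locally factorial projective variety of dimension $d^2+1$ and Picard number two, smooth at stable sheaves. It has a support morphism to $P=|\cO_{\PP^2}(d)|$.

The slope of a one-dimensional sheaf is its Euler characteristic divided by its multiplicity. For a plane curve $C$ of degree $c$, the sheaf $\cO_C(d-2)$ has slope $(2d-1-c)/2$. Its pure quotients come from subcurves, so it is stable. For $c=d$ it is a point of $\cN$.

Following \cite{ACK}, we attach to a sheaf $\cF$ the Kronecker module
\[
\kappa(\cF)\colon\ S_1\otimes H^0(\cF)\to H^0(\cF(1)).
\]
A submodule is a pair of subspaces $A\subset H^0(\cF)$, $B\subset H^0(\cF(1))$ with $S_1A\subset B$. The next proof uses the familiar argument on gaps in a splitting type, as in the Grauert--M\"ulich theorem.

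\begin{lemma}\label{kronecker}
Let $\cF$ be stable of multiplicity $e\leq d$ and slope $(d-1)/2$.
\begin{enumerate}
\item[(a)] $H^1(\cF)=0$, and $\cF$ is $0$-regular unless $\cF\cong\cO_C(d-2)$ with $\deg C=d$.
\item[(b)] Every nonzero proper submodule $(A,B)$ of $\kappa(\cF)$ satisfies $\dim A<\rho(d-1)/2$, where $\rho=\dim B-\dim A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates so that $(0:0:1)$ is not in the support, and project from this point. The direct image of $\cF$ is a bundle $\cV=\bigoplus_{i=1}^e\cO(a_i)$ on $\PP^1$ with a map $z\colon\cV\to\cV(1)$. Subsheaves of $\cF$ correspond to $z$-invariant subsheaves of $\cV$.

(a) If an integer $c$ is not among the $a_i$, then the sum of the summands of degree $>c$ is invariant. By stability, the $a_i$ fill an interval of integers. Their mean is $(d-3)/2$ and $e\leq d$. So either all $a_i\geq0$, or $e=d$ and the $a_i$ are $-1,0,\dots,d-2$. In the second case there is a nonzero map $\cO(d-2)\to\cF$. Its image is $\cO_C(d-2)$ with $\deg C\leq d$, which has slope at least $(d-1)/2$ and so equals $\cF$.

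(b) If $\rho\geq e$, the inequality follows from $h^0(\cF)=e(d-1)/2$ and $h^0(\cF(1))=h^0(\cF)+e$. So let $\rho<e$. If some $v\notin A$ has $xv,yv\in B$, we replace $(A,B)$ by $(A+\C v,B+\C zv)$. This increases $\dim A$ without increasing $\rho$, so we may assume that there is no such $v$.

Let $\cU$ be the cokernel of the map $A\otimes\cO(-2)\to B\otimes\cO(-1)$ on $\PP^1$ given by $a\mapsto ya\otimes x-xa\otimes y$. This map is injective on fibres, so $\cU=\bigoplus_{i=1}^\rho\cO(b_i)$ with all $b_i\geq-1$. Evaluation gives a map $\cU\to\cV$. For $j\leq1$ it embeds $U_j=H^0(\cU(j))$ in $H^0(\cV(j))$, with $U_1=B$ and $U_0=A$. For $j\leq0$, a section $v$ of $\cV(j)$ with $xv,yv\in U_{j+1}$ lies in $U_j$. For $j=0$ this is our assumption, and for $j<0$ it follows from the relation $y(xv)=x(yv)$ in $U_{j+2}$. Starting from $zA\subset B$, descending induction now gives $zU_j\subset U_{j+1}$ for all $j\leq0$.

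Let $c\geq-1$ be the least integer that is not among the $b_i$. Write $\cU=\cU'\oplus\cU''$, where the summands of $\cU'$ have degree $>c$ and those of $\cU''$ have degree $<c$. The space $U_{-c-1}$ generates $\cU'(-c-1)$, and $zU_{-c-1}\subset U_{-c}=H^0(\cU'(-c))$. So the image $\cV'$ of $\cU'$ in $\cV$ is invariant. It is globally generated and has rank less than $e$. If $\cU'\neq0$, stability gives
\[
h^0(\cU')\leq h^0(\cV')=\chi(\cV')<\tfrac{d-1}2\rk\cU'.
\]
If $\cU''\neq0$, its degrees fill an interval starting at $-1$, so $h^0(\cU'')\leq\binom{\rk\cU''}2<\frac{d-1}2\rk\cU''$. Adding these bounds proves (b).
\end{proof}

\begin{proposition}\label{first}
The only birational extremal contraction of $\cN$ is small and contracts the locus of the sheaves $\cO_C(d-2)$ to a point. Its flip $N_1$ exists and replaces this locus by $\PP^N=\PP(S_{d-3}^*)$.
\end{proposition}

\begin{proof}
Let $p\colon\mathcal C\to P$ be the universal curve. The family $\cO_{\mathcal C}(d-2)$ gives a section of the support morphism, which embeds $P$ in the smooth locus of $\cN$. The tangent spaces there are the groups $\operatorname{Ext}^1(\cO_C,\cO_C)$, and the local-to-global sequence reads
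\[
0\to R^1p_*\cO_{\mathcal C}\to T_\cN|_P\to p_*\cO_{\mathcal C}(\mathcal C)=T_P\to0 .
\]
The inclusion of $T_P$ splits it. So the normal bundle of $P$ is
\[
R^1p_*\cO_{\mathcal C}=H^2(\cO_{\PP^2}(-d))\otimes\cO_P(-1)=S_{d-3}^*\otimes\cO_P(-1).
\]

Call a Kronecker module semistable if $(d-1)\dim B-(d+1)\dim A$ vanishes on it and is nonnegative on its submodules. By King \cite{Kin}, the semistable modules of given dimensions have a projective coarse moduli space, whose points record the stable Jordan--H\"older factors. By Lemma \ref{kronecker}, $\kappa$ commutes with base change and takes a Jordan--H\"older filtration of a sheaf in $\cN$ to one of its Kronecker module. Hence it defines a morphism from $\cN$ to King's space.

A $0$-regular sheaf $\cF$ is the cokernel of the linear relations among its sections, so it is determined by $\kappa(\cF)$. For every $\cF\in P$ the module is $S_1\otimes S_{d-2}\to S_{d-1}$, for which this cokernel is $\cO(d-2)$. So $P$ is one fibre of the morphism, and all other fibres are points. The Stein factorization $\cN\to\overline\cN$ contracts $P$ to a point $o$ and is an isomorphism elsewhere. It is small, as $\codim P=N+1$. Since $\cN$ has Picard number two, its other extremal contraction is given by the support morphism, which is not birational.

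The blow-up $\widetilde\cN=\bl_P\cN$ has exceptional divisor $W=P\times\PP^N$, with $\cO(-W)|_W=\cO(1,1)$. Let $h$ be the pullback of the hyperplane class under the support morphism, and put $\cL=\cO(-W-h)$. Then $\cL|_W=\cO(0,1)$, and
\[
H^1(W,\cL(-jW)|_W)=H^1(W,\cO(j,j+1))=0\qquad\text{for }j\geq1 .
\]
By the theorem on formal functions, all sections of $\cL|_W$ extend over a neighbourhood of $o$. So $\cL$ is globally generated over $\overline\cN$. Let $\widetilde\cN\to N_1$ be the Stein factorization of the morphism that it defines over $\overline\cN$. This is an isomorphism off $W$, and it restricts on $W$ to the projection onto an embedded $\PP^N$. Thus $N_1\to\overline\cN$ is small. The divisor $h$ is relatively ample on $\cN$ and relatively antiample on $N_1$, so $N_1$ is the flip.
\end{proof}

\section{Flips of Secant Varieties}

Let $M_i$ be the normalization of $\Gamma_{i+1,i+2}$ and let $M_i'$ be the normalization of $\Gamma_{i+1}$. By Lemma \ref{blowup}, $M_0=\bl_X\PP^N$. We write $H$ for its hyperplane class and $E$ for its exceptional divisor.

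\begin{theorem}\label{main}
Let $d\geq6$. Put $k=(d-1)/2$ for $d$ odd and $k=\max\{1,(d-6)/2\}$ for $d$ even. For $1\leq i\leq k$, the diagram $M_{i-1}\to M_i'\leftarrow M_i$ is a flip $f_i$ whose exceptional locus is the strict transform of $\Sec^iX$. The space $\PP^N$ is contained in the first birational model $N_1$ in the MMP of $N(d,0)$ for $d$ odd, and of $N(d,d/2)$ for $d$ even.
\end{theorem}

\begin{proof}
The last statement is Proposition \ref{first}. For the rest we use induction on $i$. Put $r=i+1$ and let $T$ be the normalization of $\Gamma_{r-1,r,r+1}$, which is finite over $M_{i-1}\times M_i$. Let $\Delta'$ be any component of the preimage of $\Delta$ in $T$. By Proposition \ref{chart}(b),
\[
\dim\Delta'=N-1 .
\]

By Proposition \ref{line}, the general point of $\Delta'$ is of the kind described in Proposition \ref{finite}. The Hilbert scheme of $r$ points in $\PP^2$ is irreducible of dimension $2r$ \cite{Fog}. So $Z$, $[u]$ and $[w]$ contribute at most
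\[
2r+(r-1)+(N-3r)=N-1
\]
parameters, and all three bounds must be attained. At a general point of $\Delta'$, the scheme $Z=\{p_1,\dots,p_r\}$ is therefore general, and $u$ is a general diagonal matrix $\operatorname{diag}(c_1^{-1},\dots,c_r^{-1})$. By \eqref{factor}, the point $(K,K',[u])$ of $\Gamma_{r-1,r}$ is then the image of $\sum c_j\ev_{p_j}\in\Omega_r$, which is a general point of $\Sec^iX$. By Proposition \ref{chart}(c), $\Omega_r$ is an open subset of each of $M_0,\dots,M_{i-1}$. Hence the image of $\Delta'$ in $M_{i-1}$ is the strict transform of $\Sec^iX$, of dimension $3r-1\leq N-2$. Its image in $M_i$ has dimension at most $2r+(N-3r)\leq N-2$.

This holds for every $\Delta'$. So the preimage of $\Sigma$ in $M_{i-1}$ is the strict transform of $\Sec^iX$, and its preimages in $M_{i-1}$ and $M_i$ have codimension at least two. Outside them, both maps to $M_i'$ are isomorphisms by Proposition \ref{chart}(a). Through every point of $\Delta'$ there pass a curve contracted in $M_{i-1}$ and a curve contracted in $M_i$, and no curve of $T$ is contracted in both. It follows that the two preimages are exactly the exceptional loci of the maps to $M_i'$, and that $f_i$ is undefined at every point of the first. In particular $M_i$ is isomorphic to $M_0$ in codimension one, and its class group is $\mathbb ZH\oplus\mathbb ZE$.

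Let $D_j$ be the class of the line bundle generated by the minors of size $j$. The proof of Proposition \ref{chart} shows that, for $j=r-1,r,r+1$, it is generated over a chart by the entries of $\delta u$, $\delta$, $\delta w$. Away from $\Sigma$ some entry of $u\otimes w$ is a unit, so $D_{r-1}+D_{r+1}=2D_r$. Starting from $D_1=H$ and $D_2=2H-E$, we get $D_j=jH-(j-1)E$ for $j\leq r+1$. Two consecutive $D_j$ form a basis of the class group. So $M_{i-1}$ and $M_i$ have Picard number two, and both contractions have relative Picard number one.

Finally, $D_r$ is pulled back from $M_i'$. Over $M_i'$, the class $D_{r-1}$ is ample on $M_{i-1}$ and $D_{r+1}$ is ample on $M_i$. Since
\[
E=rD_{r-1}-(r-1)D_r=(r+1)D_r-rD_{r+1},
\]
the divisor $E$ is relatively ample on $M_{i-1}$ and relatively antiample on $M_i$. So $f_i$ is a flip.
\end{proof}

\begin{remark}\label{five}
For $d=5$, Proposition \ref{first} still gives $\PP^5\subset N_1$, and the proof of Lemma \ref{blowup} identifies $\bl_X\PP^5$ with the graph of the adjugate map on symmetric $3\times3$ matrices. This is the variety of complete conics. Its second projection contracts the strict transform of the cubic hypersurface $\Sec^1X$, and $\Sec^2X=\PP^5$. Both extremal contractions of $\bl_X\PP^5$ are thus divisorial, and it has no flips. For this value of $d$, the sequence in the theorem has to be replaced by the single divisorial contraction $\Gamma_{1,2}\to\Gamma_2$.
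\end{remark}

\end{document}
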